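\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Cut}{\mathrm{Cut}}

\title{\bfseries Envy-Free Cake Division Under Monotone Likelihood Ratios\\ by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barman and Rathi proved that if the value densities of $n$ agents have the \emph{monotone likelihood ratio property} (MLRP), then a cake can be divided into connected pieces, with envy at most $\eta$, in time polynomial in $n$, $\log(1/\eta)$ and $\log\lambda$. Here $\lambda$ is a Lipschitz constant of the agents' queries. We give a simpler proof, which also removes $\lambda$ from the bound. In our algorithm each agent repeatedly halves the union of her own piece and the next one. Under MLRP the size of each move is at most a weighted average of the sizes of the two neighboring moves. This inequality shows that $\mathcal{O}(n^3\log(n/\eta))$ moves suffice.
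\end{abstract}

\section{Introduction}

In cake division, $n$ agents with different tastes share the interval $[0,1]$. A basic goal is to give each agent one subinterval so that nobody prefers another agent's piece to her own. Such \emph{envy-free} allocations always exist~\cite{Str80,Su99}, but they are hard to find. For three or more agents no finite query protocol always produces one~\cite{Str08}. For seven or more, even bringing the envy down to $\eta$ takes $\Omega(\eta^{-1/3})$ queries in the worst case~\cite{MS26}.

Barman and Rathi~\cite{BR} found a broad class of instances that is tractable for any number of agents. Value densities $f_1,\dots,f_n$ have the \emph{monotone likelihood ratio property} (MLRP) if $f_j/f_i$ is nondecreasing whenever $i\le j$. Suitably ordered, positive linear densities have this property, as do Gaussians with a common variance. The main theorem of~\cite{BR} states that, under MLRP, envy at most $\eta$ can be achieved in time $\mathrm{poly}(n,\log\lambda,\log\frac1\eta)$, where $\lambda$ is a Lipschitz constant of the cut and eval queries.

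Their proof, the only earlier one we know, has two parts. The first is the observation that an allocation is envy-free if every agent $i<n$ is indifferent between her piece and the next one; they call this a \emph{ripple division}. The second and longer part computes such a division approximately. It guesses the first cut, derives the others from it, and uses binary search to bring the last cut just short of $1$. This calls for a rule for cuts that run off the cake, an inductive proof that the last cut is a $\lambda^{2(n-1)}$-Lipschitz function of the first, an intermediate value argument, a termination bound for the search, and a final step that disposes of the leftover cake~\cite[Proposition~1, Lemmas~2 and~4, Section~5.4]{BR}.

\medskip\noindent
{\bf Our Results and Techniques:} We keep the first part, which is reproved with an error term in Lemma~\ref{lem:global}, and replace all of the second. Agent $n$ starts with the whole cake, and one step is repeated for a fixed number of rounds:
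\begin{quote}
\emph{Agent $i$ moves the cut between pieces $i$ and $i+1$ so that she values them equally.}
\end{quote}
There is no search and no case distinction, and the whole cake is allocated at all times. Agent $i$ has to move again only because her neighbors have moved. MLRP says that each neighbor's move looks no larger to her, relative to the adjoining piece, than it does to that neighbor. The moves therefore satisfy an averaging inequality (Lemma~\ref{lem:average}), which makes them shrink geometrically (Corollary~\ref{cor:decay}).

This argument involves ratios of values and never lengths, so it needs no Lipschitz estimate. It gives the running time $\mathcal{O}(n^3\log(n/\eta))$ and a multiplicative bound on envy (Theorem~\ref{thm:main}). The binary search of~\cite{BR} uses $\mathcal{O}(n^2\log(\lambda/\eta))$ queries, which remains the better bound when $\lambda$ is moderate. We do not revisit the separate results of~\cite{BR} on Pareto optimality and welfare.

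\medskip\noindent
{\bf Additional Related Work:} Our step is the cutter's move in the classical cut-and-choose protocol, and repeating it is a known idea when all agents have the \emph{same} density. Leonard and Olshevsky~\cite{LO13} spread sensors along a line by moving each one to the median, under a common density, of the interval between its neighbors. They make this process linear by a change of coordinates and then bound its eigenvalues. For identical agents, the same change of coordinates turns our algorithm into the Gauss--Seidel iteration for the discrete Laplace equation. It is not available for distinct densities, and Lemma~\ref{lem:average} takes its place. The quadratic weights in Corollary~\ref{cor:decay} are a standard tool for random walks and averaging processes; see, e.g.,~\cite{LP09}.

Without MLRP, query bounds polylogarithmic in $1/\eta$ are known for up to five agents~\cite{HR25,MS26,FHLT26}.

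\section{Notation and Preliminaries}

\noindent
{\bf Problem Instances:} There are $n\ge2$ agents. Agent $i\in[n]=\{1,\dots,n\}$ has an integrable density $f_i:[0,1]\to(0,\infty)$; as in~\cite{BR}, positivity is part of the MLRP assumption. Her value for $I=[a,b]$ is $v_i(I)=v_i(a,b)=\int_a^b f_i$, and $v_i(0,1)=1$. The function $x\mapsto v_i(0,x)$ is continuous and strictly increasing.

\medskip\noindent
{\bf Robertson--Webb Query Model:} The query $\Eval_i(a,b)$ returns $v_i(a,b)$. For $0\le\tau\le v_i(a,1)$, the query $\Cut_i(a,\tau)$ returns the point $b\ge a$ with $v_i(a,b)=\tau$~\cite{RW98}. As in~\cite{BR}, a query takes unit time and its exact answer may be used in later queries. The queries are \emph{$\lambda$-Lipschitz} if these functions are $\lambda$-Lipschitz in the maximum norm.

\medskip\noindent
{\bf Allocations and Envy:} Cuts $0=x_0\le x_1\le\dots\le x_n=1$ define the \emph{allocation} in which agent $i$ receives $I_i=[x_{i-1},x_i]$. It has \emph{envy at most $\eta$} if $v_i(I_i)\ge v_i(I_j)-\eta$ for all $i,j\in[n]$.

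\medskip\noindent
{\bf Monotone Likelihood Ratio Property:} An instance has MLRP if its agents can be numbered so that $f_j/f_i$ is nondecreasing on $[0,1]$ for all $i\le j$. We use this numbering throughout. If it is not given, it can be found with $n$ queries and one sort (Appendix~\ref{app:order}).

\section{Main Result}

\begin{theorem}\label{thm:main}
Given a cake-division instance with MLRP and a precision $\eta\in(0,1)$, one can compute, in $\mathcal{O}(n^3\log(n/\eta))$ time in the Robertson--Webb model, an allocation such that
\[
v_i(I_i)\ \ge\ (1-\eta)\,v_i(I_j)\qquad\text{for all } i,j\in[n].
\]
\end{theorem}

Since $v_i(I_j)\le1$, this allocation has envy at most $\eta$. Theorem~\ref{thm:main} therefore contains~\cite[Theorem~1]{BR}, which allows time $\mathrm{poly}(n,\log\lambda,\log\frac1\eta)$ for that guarantee.

\section{An Implication of the Monotone Likelihood Ratio Property}

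The analysis uses MLRP only through the following standard fact (compare~\cite[Lemma~1]{BR}).

\begin{lemma}\label{lem:mlrp}
Let $L=[a,b]$ and $R=[b,c]$, where $0\le a\le b\le c\le1$. As functions of $i$, the ratio $v_i(L)/v_i(R)$ is nonincreasing, and the ratios $v_i(R)/v_i(L)$ and $v_i(R)/v_i(L\cup R)$ are nondecreasing, whenever they are defined.
\end{lemma}

\begin{proof}
Let $i\le j$. Integrating $f_j(y)f_i(z)\le f_i(y)f_j(z)$ over $y\in L$ and $z\in R$ gives $v_j(L)v_i(R)\le v_i(L)v_j(R)$. This settles the first two ratios. For the third, add $v_i(R)v_j(R)$ to both sides.
\end{proof}

\section{Envy-Freeness}

This section proves Theorem~\ref{thm:main} by analyzing Algorithm~\ref{alg:halving}. We first show that every agent $i<n$ becomes nearly indifferent between $I_i$ and $I_{i+1}$, and then that this bounds all envy.

\begin{algorithm}[ht]
\caption{\textsc{Halving}}\label{alg:halving}
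\begin{algorithmic}[1]
\STATE Set $x_0=x_1=\dots=x_{n-1}=0$, \ $x_n=1$, \ and $T=1+\lceil n^2\ln(n^3/\eta)\rceil$
\FOR{round $t=1,\dots,T$}
\FOR{$i=n-1$ down to $1$}
\STATE $x_i\leftarrow\Cut_i\bigl(x_{i-1},\ \tfrac12\Eval_i(x_{i-1},x_{i+1})\bigr)$
\ENDFOR
\ENDFOR
\RETURN the pieces $I_i=[x_{i-1},x_i]$ for $i\in[n]$
\end{algorithmic}
\end{algorithm}

\subsection{Convergence of Repeated Halving}

For the analysis, let the rounds continue indefinitely. Two facts follow by induction over the moves. First, each move puts $x_i$ strictly between $x_{i-1}$ and $x_{i+1}$, so all pieces have positive length from the end of round~$1$ onward. Second, no cut ever moves left, because the movable cuts start at $0$ and the halving point of an interval is nondecreasing in both endpoints.

\begin{definition}[Size of a Move]
Suppose that in round $t$ agent $i$ moves her cut from $y$ to $y'$, creating two halves that are each worth $h>0$ to her. The \emph{size} of this move is $s_i(t)=v_i(y,y')/h$. For the two fixed cuts, put $s_0(t)=s_n(t)=0$.
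\end{definition}

Since $[y,y']$ lies in the left half, $0\le s_i(t)\le1$.

\begin{lemma}\label{lem:average}
Let $t\ge1$ and $i\in[n-1]$.
\begin{itemize}
\item[(i)] At the end of round $t$, we have $\ 1\le v_i(I_{i+1})/v_i(I_i)\le1+s_{i-1}(t)$.
\item[(ii)] The size $s=s_i(t+1)$ satisfies $\ 2s\le(1-s)\,s_{i-1}(t)+(1+s)\,s_{i+1}(t+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that agent $i$ halves $[a,c]$ at $b$ in round $t$, and halves $[a',c']$ at $b'$ in round $t+1$. Between these two moves her cut stays at $b$. During that time agent $i-1$ moves from $a$ to $a'$, creating the right half $[a',b]$, and agent $i+1$ moves from $c$ to $c'$, creating the left half $[b,c']$. Thus $a\le a'<b<c\le c'$, and Lemma~\ref{lem:mlrp} gives
\begin{equation}\label{eq:neighbors}
\frac{v_i(a,a')}{v_i(a',b)}\le\frac{v_{i-1}(a,a')}{v_{i-1}(a',b)}=s_{i-1}(t),
\qquad
\frac{v_i(c,c')}{v_i(b,c')}\le\frac{v_{i+1}(c,c')}{v_{i+1}(b,c')}=s_{i+1}(t+1).
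\end{equation}
(For $i=1$ the first bound reads $0\le0$, since $a=a'$. For $i=n-1$ so does the second, since $c=c'$.)

(i) At the end of round $t$ we have $I_i=[a',b]$ and $I_{i+1}=[b,c]$. Hence $v_i(I_{i+1})=v_i(a,b)=v_i(I_i)+v_i(a,a')$, and the first bound in~\eqref{eq:neighbors} proves the claim.

(ii) Subtracting $2v_i(0,b)=v_i(0,a)+v_i(0,c)$ from the same identity for $a',b',c'$ gives
\[
2v_i(b,b')\ =\ v_i(a,a')+v_i(c,c')\ \le\ v_i(a',b)\,s_{i-1}(t)+v_i(b,c')\,s_{i+1}(t+1),
\]
where the inequality is~\eqref{eq:neighbors}. Let $h=v_i(a',b')=v_i(b',c')$. Then $v_i(b,b')=sh$, so $v_i(a',b)=(1-s)h$ and $v_i(b,c')=(1+s)h$. Divide by $h$.
\end{proof}

\begin{corollary}\label{cor:decay}
Let $\gamma=1-1/n^2$ and $w_i=n^2-i^2$. Then $s_i(t)\le\gamma^{t-1}w_i$ for all $t\ge1$ and $0\le i\le n$.
\end{corollary}

\begin{proof}
This is trivial for $i\in\{0,n\}$, and for the other cuts $s_i(1)\le1\le w_i$. We continue by induction over the moves in the order in which they are made. For $s=s_i(t+1)$, both sizes on the right of Lemma~\ref{lem:average}(ii) have already been bounded. Since $\gamma\le1$ and $w_{i+1}\le w_{i-1}$,
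\[
s\ \le\ \gamma^{t-1}\,\frac{(1-s)w_{i-1}+(1+s)w_{i+1}}{2}
\ \le\ \gamma^{t-1}\,\frac{w_{i-1}+w_{i+1}}{2}
\ =\ \gamma^{t-1}(w_i-1)\ \le\ \gamma^{t}w_i .
\]
The last step uses $w_i\le n^2$.
\end{proof}

\subsection{From Neighboring Pieces to Envy-Free Allocations}

The next lemma is an approximate form of Barman and Rathi's theorem that ripple divisions are envy-free~\cite[Theorem~6]{BR}, and the argument is theirs.

\begin{lemma}\label{lem:global}
Suppose that all pieces of an allocation have positive length and that $1\le v_k(I_{k+1})/v_k(I_k)\le1+\varepsilon$ for all $k\in[n-1]$. Then $v_i(I_j)\le(1+\varepsilon)^n\,v_i(I_i)$ for all $i,j\in[n]$.
\end{lemma}

\begin{proof}
Compare agent $i$ with agent $k$ using Lemma~\ref{lem:mlrp}. The ratio $v_i(I_{k+1})/v_i(I_k)$ is at least $1$ if $k<i$, and at most $1+\varepsilon$ if $k\ge i$. Multiplying consecutive ratios gives $v_i(I_j)\le v_i(I_i)$ for $j<i$, and $v_i(I_j)\le(1+\varepsilon)^{j-i}\,v_i(I_i)$ for $j\ge i$.
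\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Corollary~\ref{cor:decay} and the choice of $T$, every move of the last round has size at most $n^2e^{-(T-1)/n^2}\le\eta/n$. By Lemma~\ref{lem:average}(i), the output of \textsc{Halving} meets the hypothesis of Lemma~\ref{lem:global} with $\varepsilon=\eta/n$. Hence, for all $i,j\in[n]$,
\[
v_i(I_i)\ \ge\ (1+\eta/n)^{-n}\,v_i(I_j)\ \ge\ e^{-\eta}\,v_i(I_j)\ \ge\ (1-\eta)\,v_i(I_j).
\]
The algorithm makes $(n-1)T=\mathcal{O}(n^3\log(n/\eta))$ moves, each consisting of two queries and a division by two.
\end{proof}

\begin{remark}[Exact envy-freeness]
The cuts are monotone and bounded, so they converge as $t\to\infty$. By continuity the limit allocation is exactly envy-free. This recovers the existence of envy-free allocations under MLRP.
\end{remark}

\begin{remark}[Bit length of the output]
Writing the cuts in binary can require $\Omega(\log\lambda)$ bits~\cite{BR}. This concerns the length of the output and does not conflict with a query bound free of $\lambda$. If the queries are $\lambda$-Lipschitz, round our final cuts down to $\lceil\log_2(\lambda/\eta)\rceil$ binary places. Each $v_i(I_j)$ changes by at most $\eta$, so the rounded allocation has envy at most $3\eta$.
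\end{remark}

\section{Conclusion and Future Work}

Under MLRP, repeated halving between neighbors approaches an envy-free allocation at a geometric rate that can be bounded in terms of $n$ alone. Our analysis uses $\mathcal{O}(n^2\log(n/\eta))$ rounds. For a common density, Leonard and Olshevsky~\cite{LO13} reduce the number of rounds to nearly linear in $n$ by letting the agents store and exchange a few numbers. It would be interesting to know whether a similar acceleration is possible for distinct densities with MLRP.

\appendix
\section{Finding the MLRP Order}\label{app:order}

Following~\cite[Appendix~A.2]{BR}, sort the agents by their value for $R=[\frac12,1]$. This takes $n$ queries and $\mathcal{O}(n\log n)$ comparisons.

To check correctness, let $L=[0,\frac12]$ and let $i$ precede $j$ in an MLRP order. Lemma~\ref{lem:mlrp} gives $v_i(R)\le v_j(R)$. Suppose that equality holds, so that $v_i(L)=v_j(L)$ as well. With $\kappa=f_j(\frac12)/f_i(\frac12)$, we have $f_j\le\kappa f_i$ on $L$ and $f_j\ge\kappa f_i$ on $R$. Integrating these inequalities gives $\kappa\ge1$ and $\kappa\le1$. Thus $f_j-f_i$ has constant sign and zero integral on each of $L$ and $R$, which forces $v_i=v_j$. The sorted order therefore differs from an MLRP order only by a permutation of agents with identical valuations, and this affects neither the algorithm nor its guarantee.

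\end{document}
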